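\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{example}{\paragraph{Example}}{\hfill \qed \\}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{frontmatter}

\title{Optimal Encodings for Approximate Range Mode Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(1+\eps)$-approximate mode of a range of an array $A[1,n]$ is an element
whose frequency in the range is within a factor $1+\eps$ of the highest one. We
ask how many bits a data structure needs in order to point to such an element
in any range, once $A$ has been discarded. The best previous bound was
$O(n/\eps)$ bits, known to be optimal only for constant $\eps$. We prove that
the answer is $\Theta(n\log(1/\eps))$ bits for every $1/n\le\eps\le1/2$, and we
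reach this space with query time $O(1/\eps)$ on a RAM. We also give a
space-time tradeoff. One of its points retains the $O(\log(1/\eps))$ query time
of the previous encoding and divides its space by $\log(1/\eps)$. As a
byproduct, $\Theta(n\log k)$ bits are necessary and sufficient to encode the
exact range modes of an array where no element occurs more than $k$ times.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Many questions about a range $A[i,j]$ of an array $A[1,n]$ can be answered
with far less information than the array contains, provided that the answer is
given as a position. A data structure that does so, with no access to $A$, is
called an {\em encoding} \cite{JS25}. The standard example is that of range
minima, whose positions can be encoded in $O(n)$ bits \cite{FH11}, whereas the
relative order of all the elements takes $\Theta(n\log n)$ bits.

Among the queries that depend on frequencies, encodings are well understood for
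{\em $\tau$-majorities}, the elements that fill more than a fraction $\tau$ of
the range. Navarro and Thankachan \cite{NT16} showed that their encoding size
is $\Theta(n\log(1/\tau))$ bits, and Gawrychowski and Nicholson \cite{GN17}
obtained $O(1/\tau)$ query time within that space.

A range need not have any $\tau$-majority, but it always has a {\em mode}, that
is, a most frequent element. Exact modes are expensive to find: the
linear-space structure of Chan et al.~\cite{CDLMW14} takes
$O(\sqrt{n/\log n})$ time. This paper is about the following relaxation, due to
Bose et al.~\cite{BKMT05}.

\begin{definition}
Let $F(i,j)$ be the frequency of a mode of $A[i,j]$. A {\em
$(1+\eps)$-approximate range mode query} takes $1\le i\le j\le n$ and returns a
position $p\in[i,j]$ such that $A[p]$ occurs at least $F(i,j)/(1+\eps)$ times
in $A[i,j]$.
\end{definition}

The query is exact when $\eps\le1/n$, so we assume $1/n\le\eps\le1/2$. The
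first solutions used $O(n/\eps)$ words \cite{BKMT05,GJLT10}. El-Zein et
al.~\cite{EHMNS19} reduced the space to $O(n/\eps)$ bits, with query time
$O(\log(1/\eps))$, and showed that $\Omega(n)$ bits are needed. Their bounds
match for constant $\eps$, but leave the dependence on $\eps$ open. Already for
$\eps=1/\log n$, no encoding asymptotically smaller than the array was known.

We determine this dependence for all values of $\eps$. The lower bound is
proved in Section~\ref{sec:lb}.

\begin{theorem} \label{thm:lb}
For any $1/n\le\eps\le1/2$, an encoding for $(1+\eps)$-approximate range mode
queries requires $\Omega(n\log(1/\eps))$ bits in the worst case, whatever its
query time.
\end{theorem}

Our main result is the matching upper bound. Its encoding resembles the {\em coalescing}
idea of Navarro and Thankachan \cite{NT16}: keep only the segments where an
element can be the answer, and pack the segments of all the elements into a few
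shared layers, so that a layer number replaces the identity of the element. In
Section~\ref{sec:capped} we consider modes of frequency at most $k$
and obtain $O(n\log k)$ bits. In Section~\ref{sec:time} we make that encoding
searchable. Section~\ref{sec:approx} handles higher frequencies by sampling,
and Section~\ref{sec:constr} gives the construction algorithm. We work on a RAM
with words of $\Omega(\log n)$ bits. All space bounds and query times are
worst-case.

\begin{theorem} \label{thm:main}
For any $1/n\le\eps\le1/2$, there is an encoding of $O(n\log(1/\eps))$ bits
that answers $(1+\eps)$-approximate range mode queries in $O(1/\eps)$ time.
Along with the position $p$, it returns a number $g\ge F(i,j)/(1+\eps)$ such
that $A[p]$ occurs at least $g$ times in $A[i,j]$. It is built in
$O(n/\eps+n\log n)$ expected time.
\end{theorem}

For $\eps=1/\log n$, for instance, the space drops from $O(n\log n)$ to
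$O(n\log\log n)$ bits. The queries are slower than those of El-Zein et al., and
we do not claim that their time is optimal. In Section~\ref{sec:faster} we show
that the same structure can trade space for speed.

\begin{theorem} \label{thm:tradeoff}
For any $1/n\le\eps\le1/2$, any constant $\delta>0$ and any integer $t\ge1$,
there is an encoding of $O(n/\eps^\delta+n/(\eps t))$ bits that answers the
queries of Theorem~\ref{thm:main} in $O(t+\log(1/\eps))$ time.
\end{theorem}

With $t=\lceil\log(1/\eps)\rceil$, this improves the previous space with no
loss in time. Table~\ref{tab:final} compares the results.

\begin{table}[t]
\begin{center}
\begin{tabular}{l|c|c}
Source & Space (bits) & Query time \\ \hline
Chan et al.~\cite{CDLMW14} (exact) & $O(n\log n)$ & $O(\sqrt{n/\log n})$ \\
Bose et al.~\cite{BKMT05} & $O((n/\eps)\log n)$ & $O(\log\log_{1+\eps}n)$ \\
Greve et al.~\cite{GJLT10} & $O((n/\eps)\log n)$ & $O(\log(1/\eps))$ \\
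El-Zein et al.~\cite{EHMNS19} & $O(n/\eps)$ & $O(\log(1/\eps))$ \\ \hline
Theorem~\ref{thm:tradeoff} & $O(n/(\eps\log(1/\eps)))$ & $O(\log(1/\eps))$ \\
Theorem~\ref{thm:main} & $O(n\log(1/\eps))$~* & $O(1/\eps)$
\end{tabular}
\end{center}
\caption{Previous and new bounds for $(1+\eps)$-approximate range modes. The
starred space is optimal for every $\eps$.}
\label{tab:final}
\end{table}

\section{Related Work}

We review the techniques for modes on which we build, those for majorities, and then
the compact structures we need. We write $\lg$ for $\log_2$.

\subsection{Range Modes and Majorities}

Range mode queries were first studied by Krizanc et al.~\cite{KMS05}, who cut
the array into blocks, precompute the answers for ranges of whole blocks, and
examine the leftover cells one by one. Chan et al.~\cite{CDLMW14} process each
leftover cell in constant amortized time. They also observe that it is enough
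to precompute the frequencies of the modes, in unary. Our query algorithm
follows their scheme. Its obstacle, for an encoding, is that it uses the list
of occurrences of every element, and these lists take $\Theta(n\log n)$ bits.

The approximate structures \cite{BKMT05,GJLT10,EHMNS19} record, for a geometric
sequence of frequencies, how far a range must extend to reach each of them.
Greve et al.~\cite{GJLT10} narrow the search among these frequencies with a
constant-factor estimate, obtained from a hierarchical partition of the array.
Our Lemma~\ref{lem:estimate} is a compact variant of that estimate. Since the
extension needed for a fixed frequency is a monotone function, it can be stored
in $O(n)$ bits \cite{EHMNS19}; see also Sumigawa et al.~\cite{SCSS20}, who
study exact modes on arrays of low maximum frequency. However, all the
frequencies up to $1/\eps$ must be told apart, and storing each one separately
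leads to $O(n/\eps)$ bits. We show that this representation is highly
redundant.

For $\tau$-majorities, Navarro and Thankachan \cite{NT16} mark the areas where
each element is a majority, and coalesce disjoint areas of different elements
into a common bitmap. Their space bound rests on two facts: few areas overlap,
because a majority is dense in its range, and each position is recorded as an
occurrence in only one bitmap. The first fact fails for modes. In the array
$\langle1~2\ldots s~1~2\ldots s\rangle$, element $x$ is the only valid answer
for $[x,x+s]$, and these $n/2$ ranges all overlap. We will instead coalesce
segments that may overlap, as long as they do not nest. The second fact will be
recovered by discarding most of the segments.

\subsection{Bitmaps and Directories}
\label{sec:tools}

For a bitmap $V$, $rank(V,i)$ counts the 1s in $V[1,i]$, and $select_b(V,j)$ is
the position of the $j$th bit equal to $b$. A bitmap of length $u$ supports
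both in constant time within $O(u)$ bits \cite{Cla96,Mun96}. If it has $v$ 1s,
then $v\lg(u/v)+O(v)+O(u\log\log u/\log u)$ bits suffice \cite{RRR07}. Both
representations are built in $O(u)$ time. We will use $O(\log n)$ bitmaps and
arrays in total, so their addresses and the lookup tables they share take
$o(n)$ bits, which we omit from now on.

Consider a list of $e$ items divided into $c$ consecutive, possibly empty,
groups. Its {\em directory} is the bitmap $D$ that has, for each group, a 1
followed by one 0 per item, and a final 1. There are $select_1(D,a)-a$ items
before group $a$, and item $z$ belongs to group $select_0(D,z)-z$. Thus, with
$O(e+c)$ bits, we obtain in constant time the sizes of the groups and their
prefix sums, and we convert between indices in the list and indices within
groups.

The next lemma is the chunking technique of Golynski et al.~\cite{GMR06}.

\begin{lemma} \label{lem:sort}
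Let $S[1,e]$ be a string over $[1,k]$, $k\ge2$, and let $\pi(z)$ be the place
of $S[z]$ after stably sorting $S$. Then $\pi$ and $\pi^{-1}$ can be evaluated
in constant time using $O(e\log k+k)$ bits.
\end{lemma}
\begin{proof}
Cut $S$ into chunks of length $k$. The sorted string is formed by
$k\lceil e/k\rceil\le e+k$ groups, one per pair (symbol, chunk) in
lexicographic order, and we store their directory. For each $z$ we store $S[z]$
and its index among the equal symbols of its chunk, which the directory
converts into $\pi(z)$. For each $y$ we store the offset of $\pi^{-1}(y)$ in
its chunk, and the chunk is given by the group of $y$.
\end{proof}

\begin{lemma} \label{lem:sparse}
Let $V_0,\ldots,V_{\lfloor\lg n\rfloor}$ be bitmaps of length $n$, where
$V_\ell$ has at most $n/2^\ell$ 1s. They can be stored in $O(n)$ bits overall,
with constant-time $rank$ and $select_1$.
\end{lemma}
\begin{proof}
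For $\ell<\lg\lg n$, the compressed representation \cite{RRR07} takes
$O(n(\ell+1)/2^\ell+n\log\log n/\log n)$ bits. For larger $\ell$, list the
positions of the 1s explicitly, cut $V_\ell$ into pieces of
$\lceil(\lg n)/2\rceil$ bits, and mark in another bitmap the pieces that
contain a 1. For each marked piece, store its bits and the number of 1s up to
its end. A $rank$ query is solved with a $rank$ on the marks and a table
lookup. This takes $O(n/\log n+(n/2^\ell)\log n)$ bits. In both cases the sum
over $\ell$ is $O(n)$.
\end{proof}

We use two more known results. The position of a maximum in any range of an
array of length $n$ can be found in constant time from an $O(n)$-bit encoding,
built in $O(n)$ time \cite{FH11}. A set of $v$ keys from a universe of size
$u$, each with $O(\log u)$ bits of associated data, can be stored in a {\em
dictionary} of $O(v\log u)$ bits with constant worst-case search time, built in
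$O(v)$ expected time \cite{FKS84}.

\section{Lower Bounds} \label{sec:lb}

As in the lower bounds for majorities \cite{NT16,GN17}, we hide permutations in
the array and read them back with queries. An encoding is free to return any
occurrence of any mode, so we make the mode unique and only ask whether it is a
certain reference element.

\begin{lemma} \label{lem:lb}
Let $2\le k\le n$. An encoding that returns the position of an exact mode in
any range requires $\Omega(n\log k)$ bits, even on arrays where no element
occurs more than $k$ times.
\end{lemma}
\begin{proof}
The arrays are concatenations of chunks. Each chunk uses its own elements, and
any remaining cells hold further distinct elements.

If $k<32$, each chunk has the form $\langle a~a~b~c\rangle$ or
$\langle a~b~c~c\rangle$. A query on the chunk returns a position in its first
half in the first case, and in its second half otherwise. Hence
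$\lfloor n/4\rfloor$ bits can be recovered.

If $k\ge32$, let $s=\lfloor\sqrt{k/8}\rfloor\ge2$. For each $x\in[1,s]$, fix a
string $T_x$ that contains each of $0,1,\ldots,s$ exactly twice and ends with
$0~x~x$. For a permutation $\pi$ of $[1,s]$, let
$$P(\pi)~=~0~~0~~\pi(1)~~\pi(1)~~\pi(2)~~\pi(2)~\ldots~\pi(s)~~\pi(s).$$
A chunk represents $s$ permutations as $T_1\cdots T_s\,P(\pi_1)\cdots
P(\pi_s)$. Its length is $4s(s+1)\le8s^2\le n$, and each element occurs
$4s\le k$ times.

Given $x,y,z\in[1,s]$, query the range that starts with the last three cells of
$T_x$ and ends at the second copy of $\pi_z(y)$ in $P(\pi_z)$. Between $T_x$
and $P(\pi_z)$ there are $u=(s-x)+(z-1)$ complete strings. Thus 0 occurs $2u+3$
times in the range. Element $x$ occurs $2u+4$ times if $\pi_z^{-1}(x)\le y$,
and $2u+2$ times otherwise. Any other element occurs at most $2u+2$ times. The
unique mode is therefore $x$ if $\pi_z^{-1}(x)\le y$, and 0 otherwise. The
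positions of 0 do not depend on the permutations, so the returned position
tells which case holds.

The answers then determine all the permutations, and some encoding must have at
least $\lfloor n/(4s(s+1))\rfloor\cdot s\lg(s!)-1=\Omega(n\log k)$ bits.
\end{proof}

\begin{example}
Let $s=2$, $T_1=0~2~2~0~1~1$, $T_2=0~1~1~0~2~2$ and $\pi_1=(2~1)$. For
$x=y=z=1$ the range is $\langle0~1~1~~0~1~1~0~2~2~~0~0~2~2\rangle$. Its mode is
0, so $\pi_1(1)\ne1$. For $x=2$ and $y=z=1$ the range is
$\langle0~2~2~~0~0~2~2\rangle$. Its mode is not 0, so $\pi_1(1)=2$.
\end{example}

Now take $k=\lfloor1/\eps\rfloor$. If the mode has frequency $F\le k$, then
$\eps(F-1)<1$, that is, $F-1<F/(1+\eps)$. On the arrays of Lemma~\ref{lem:lb},
every $(1+\eps)$-approximate mode is thus an exact mode. This proves
Theorem~\ref{thm:lb}.

\section{An $O(n\log k)$ Bits Encoding for Frequencies up to $k$}
\label{sec:capped}

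In this section and the next we solve an exact problem, on an array $B[1,m]$
that will later be a subsequence of $A$. In both sections $F(i,j)$ refers to
$B$, and it is zero for an empty range.

\begin{definition}
Given an integer $k\ge2$, let $F_k(i,j)=\min(F(i,j),k)$. A {\em witness} for
$[i,j]$ is a position $p\in[i,j]$ such that $B[p]$ occurs at least $F_k(i,j)$
times in $B[i,j]$. A {\em $k$-capped query} returns $F_k(i,j)$ and a witness.
\end{definition}

We assume $k\le m$, since a larger cap can be replaced by $m$ and the case
$m\le1$ is trivial. We call $r(p)$ the number of occurrences of $B[p]$ in
$B[1,p]$. These numbers are not stored.

\subsection{The Basic Idea}

For $2\le f\le k$, an {\em $f$-segment} is a minimal range $[p,q]$ with
$F(p,q)\ge f$. That is, it also satisfies $F(p+1,q)<f$ and $F(p,q-1)<f$. A
range has $F(i,j)\ge f$ iff it contains an $f$-segment, so the segments
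determine all the capped queries.

\begin{lemma} \label{lem:segments}
If $[p,q]$ is an $f$-segment, then $B[p]=B[q]$ and $r(q)-r(p)=f-1$. If
$[p',q']$ is a different $f$-segment, then either $p<p'$ and $q<q'$, or $p'<p$
and $q'<q$.
\end{lemma}
\begin{proof}
Some element occurs at least $f$ times in $B[p,q]$, and fewer than $f$ times if
either end is removed. It must then be at both ends and occur exactly $f$
times. By minimality, neither of two different $f$-segments contains the other,
which is the second claim.
\end{proof}

Let $G$ be the undirected graph on the vertices $[1,m]$ that has an edge
$\{p,q\}$ with {\em label} $f$ for each $f$-segment $[p,q]$. A vertex is the
left end of at most one edge of each label, and the right end of at most one.
Vertices at distance $d$ in $G$ hold the same element, and their values of $r$
differ by at most $d(k-1)$.

\begin{example}
Our running example is $B[1,8]=\langle a~b~a~c~b~a~b~c\rangle$, with $k=3$. The
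2-segments are $[1,3]$, $[2,5]$, $[3,6]$ and $[5,7]$. The 3-segments are
$[1,6]$ and $[2,7]$. Thus $G$ consists of the triangles $\{1,3,6\}$ and
$\{2,5,7\}$ and two isolated vertices. It does not record that $B[4]=B[8]$,
because $[4,8]$ contains $[5,7]$.
\end{example}

\subsection{Coalescing the Segments}

We put all the segments with the same label in one layer, whatever their
elements. By Lemma~\ref{lem:segments}, the $z$th left end in a layer matches
the $z$th right end. This remains true if we delete any segments from the
layer. In graph terms, the layers form a queue layout of $G$ \cite{HR92}, and
we can represent them like a permutation formed by few increasing subsequences
\cite{BCGNN14}.

Given a set $E$ of edges of $G$, the {\em port} of an edge of $E$ at its
endpoint $p$ tells whether $p$ is the left or the right end, and the index of
the edge, by label, among those of $E$ that have $p$ as that end. A port takes
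$O(\log k)$ bits.

\begin{lemma} \label{lem:coalesce}
Any set $E$ of edges of $G$, with their labels, can be stored in
$O(|E|\log k+m)$ bits so that, given a vertex and the port of an edge at it,
the other endpoint is found in constant time.
\end{lemma}
\begin{proof}
Let $L$ be the string of the labels of $E$ sorted by left end, and $R$ the
string of the labels sorted by right end, breaking ties by label. For each
string we store a directory with one group per vertex, and the structure of
Lemma~\ref{lem:sort}, which gives the permutations $\pi_L$ and $\pi_R$.

Stably sorting $L$ orders the edges by label and then by left end. Stably
sorting $R$ orders them by label and then by right end. The two orders coincide
by Lemma~\ref{lem:segments}, so the edge at index $z$ of $L$ is at index
$\pi_R^{-1}(\pi_L(z))$ of $R$. To cross an edge rightwards, we compute $z$ from
the vertex and the port, map it to $R$, and return the group it falls in.
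Crossing leftwards is symmetric.
\end{proof}

\subsection{Bounding the Number of Stored Segments}

An edge now costs $O(\log k)$ bits, however far apart its ends are, but $G$ may
have $\Theta(mk)$ edges. Fewer than $m$ of them are needed.

\begin{lemma} \label{lem:forest}
A spanning forest of $G$, with its labels, suffices to answer all the
$k$-capped queries. Hence they can be encoded in $O(m\log k)$ bits.
\end{lemma}
\begin{proof}
Let $p\le q$ be in the same tree. Then $B[p]=B[q]$, and we obtain $r(q)-r(p)$
by following the path from $p$ to $q$, adding $f-1$ when an edge labeled $f$ is
crossed rightwards and subtracting it otherwise. Among all such pairs with
$i\le p\le q\le j$, take one that maximizes $c=r(q)-r(p)+1$. Element $B[p]$
occurs at least $c$ times in $B[i,j]$, so $c\le F(i,j)$.

On the other hand, $c\ge F_k(i,j)$. This is clear if $F_k(i,j)=1$. Otherwise
$[i,j]$ contains an $F_k(i,j)$-segment, whose ends are adjacent in $G$ and thus
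belong to the same tree. Therefore $F_k(i,j)=\min(c,k)$, and $p$ is a witness.
The space follows from Lemma~\ref{lem:coalesce}.
\end{proof}

\begin{example}
Keep the edges $\{1,3\}$, $\{1,6\}$, $\{2,5\}$ and $\{5,7\}$. Then
$L=\langle2~3~2~2\rangle$, with left ends $1,1,2,5$, and
$R=\langle2~2~3~2\rangle$, with right ends $3,5,6,7$. Matching the second 2 of
each string gives the edge $\{2,5\}$. The segment $[3,6]$ was discarded, but
from $r(3)-r(1)=1$ and $r(6)-r(1)=2$ we deduce that $B[3]$ occurs twice in it.
\end{example}

This is the space we want, but the paths in the forest can be long and we do
not know which pairs to try. The next section solves both problems.

\section{Reducing the Query Time to $O(k)$}
\label{sec:time}

We replace the forest by a set of shallow trees that may overlap. They will
stand in for the lists of occurrences in the algorithm of Chan et
al.~\cite{CDLMW14}. A parameter $\beta\ge2$ controls the overlap.

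\subsection{Covering the Segments with Shallow Trees}

Let $N[p]$ be the set formed by $p$ and its neighbors in $G$. The following is
the sparse cover construction of Awerbuch and Peleg \cite{AP90,Pel00}. On
general graphs its depth is logarithmic in the number of vertices. On $G$ it
depends only on $k$, because the balls of $G$ grow slowly.

\begin{lemma} \label{lem:cover}
There is a set of rooted trees, all of them subgraphs of $G$, such that
\begin{enumerate}
\item their roots are distinct and their sizes add up to at most $\beta m$;
\item their depths are at most $\rho=\lceil4\log_\beta(8k)\rceil+3$;
\item every vertex $p$ has a {\em home tree} that contains all of $N[p]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a vertex {\em free} if it has no home tree yet. While there is a free
vertex $v$, we create a tree with root $v$. We start with $Y=N[v]$ and compute
$$U=\{u\textrm{ free},~N[u]\cap Y\ne\emptyset\},\qquad
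Z=\bigcup_{u\in U}N[u].$$
Since $Y$ is a union of neighborhoods of free vertices, $Y\subseteq Z$. If
$|Z|>\beta|Y|$, we set $Y\leftarrow Z$ and repeat. Otherwise we stop. The new
tree has vertex set $Z$ and becomes the home of all the vertices in $U$, which
include $v$. We call the final $Y$ its {\em kernel}. Property 3 holds by
construction, and the roots are distinct.

Once the tree is created, no free vertex has a neighborhood that meets its
kernel. Later kernels are unions of such neighborhoods, so all the kernels are
disjoint. Each tree is at most $\beta$ times larger than its kernel, which
proves property 1.

The edges of the tree are chosen as it grows. The neighbors of $v$ are attached
to $v$. In each round, we first attach each vertex of $U\setminus Y$ to a
neighbor in $Y$, and then each vertex of $Z\setminus(Y\cup U)$ to a neighbor in
$U$. A round adds at most 2 to the depth. After $z$ replacements of $Y$, we
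have $|Y|\ge\beta^z$, and all of $Y$ is within distance $2z+1$ of $v$. The
vertices of $Y$ are occurrences of $B[v]$, so their values of $r$ are distinct,
and these differ from $r(v)$ by at most $(2z+1)(k-1)$. Thus
$$\beta^z~\le~(4z+2)\,k~\le~8k\cdot2^{z/2}~\le~8k\cdot\beta^{z/2}.$$
It follows that $z\le2\log_\beta(8k)$, and the final depth is at most
$2z+3\le\rho$.
\end{proof}

\subsection{Jumping Between Occurrences}

For $0<|d|<k$, operation $jump(p,d)$ looks for the position $q$ with
$B[q]=B[p]$ and $r(q)=r(p)+d$. It either returns $q$ or fails. It is allowed to
fail even if $q$ exists, except when $q$ is a neighbor of $p$ in $G$.

\begin{lemma} \label{lem:jump}
Operation $jump$ can be supported in $O(1+\log_\beta k)$ time using
$O(\beta m\log k)$ bits.
\end{lemma}
\begin{proof}
Take the trees of Lemma~\ref{lem:cover}. The {\em key} of a vertex $q$ in a
tree with root $v$ is $r(q)-r(v)$. Keys are distinct within a tree, and at most
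$\rho k$ in absolute value. Since the roots are distinct, this also shows that
a vertex belongs to at most $2\rho k+1$ trees. As $\rho=O(\log k)$, these
numbers fit in $O(\log k)$ bits. We store the following.

\begin{enumerate}
\item The set $E$ of the edges used by some tree, with
Lemma~\ref{lem:coalesce}. It holds that $|E|\le\beta m$.
\item One fixed-length {\em record} for each vertex $q$ and each tree $T$
containing it. The records are grouped by vertex, with a directory. A record
tells whether $q$ is the root of $T$. If it is not, it gives the port at $q$ of
the edge to its parent in $T$, and the index of the record for $T$ within the
group of the parent.
\item For each vertex, its key in its home tree, and the index of the record
for that tree within its group.
\item For each tree, a dictionary on its keys. With the key of a nonroot vertex
$q$ we associate the key of its parent, and the port at the parent of the edge
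leading to $q$. The dictionaries are concatenated by increasing root. They are
located with a directory whose group $v$ has one item per bit of the dictionary
of the tree rooted at $v$, if there is one.
\end{enumerate}

Each component takes $O(\beta m\log k)$ bits. Note that none of them stores an
absolute position or a pointer to a tree.

To compute $jump(p,d)$, we start from the record of $p$ for its home tree $T$
and move from parent to parent, crossing edges with Lemma~\ref{lem:coalesce}.
After at most $\rho$ steps we know the position of the root, which gives us the
dictionary of $T$. We search it for the key of $p$ plus $d$, and fail if that
key is absent. If it is present, it belongs to the desired vertex $q$. We then
follow the keys of the parents inside the dictionary up to key 0, pushing the
associated ports on a stack. Finally, we start at the root and cross the edges
as we pop their ports, which leads to $q$.

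The time is $O(\rho)$. If $q\in N[p]$, then $q$ belongs to $T$ and the
operation does not fail.
\end{proof}

This weak operation is enough to extend a range by one cell.

\begin{lemma} \label{lem:extend}
Given the value of $F_k$ on a range, we can obtain its value after adding one
cell at either end, with at most one $jump$. If the value increases, the new
cell is a witness. Otherwise, any previous witness remains valid.
\end{lemma}
\begin{proof}
Let $f=F_k(p+1,j)$ and add cell $p$. If $f=0$ the new value is 1, and if $f=k$
it is still $k$. Otherwise $F(p+1,j)=f$, and $F(p,j)$ is $f$ or $f+1$. We claim
that it is $f+1$ iff $jump(p,f)$ returns a position $q\le j$.

If it does, then $B[p]$ occurs $f+1$ times in $B[p,q]$, so the value increases
and $p$ is a witness. Conversely, if $F(p,j)=f+1$, then $B[p]$ is the only
element with $f+1$ occurrences in $B[p,j]$. Let $q$ be the last of them, so
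$r(q)=r(p)+f$. No element occurs $f+1$ times in $B[p+1,q]$ or in $B[p,q-1]$.
Thus $[p,q]$ is an $(f+1)$-segment, with $f+1\le k$, and $jump(p,f)$ must
return $q$. The right end is symmetric, with a jump of $-f$. The last claim
follows from the definition of a witness.
\end{proof}

\begin{example}
Start from $F_3(3,6)=2$ and add cell 7. Since $jump(7,-2)=2$ falls outside the
range, $F_3(3,7)=2$. Now add cell 2. Since $jump(2,2)=7$ falls inside,
$F_3(2,7)=3$, with witness 2.
\end{example}

\subsection{Answering the Queries}

\begin{lemma} \label{lem:capped}
For any $\beta\ge2$ and any integer $t\ge1$, there is an encoding of
$O(\beta m\log k+mk/t)$ bits that answers $k$-capped queries in
$O(t(1+\log_\beta k)+\log k)$ time.
\end{lemma}
\begin{proof}
For $1\le b\le\lfloor m/t\rfloor$, let block $b$ be $B[(b-1)t+1,bt]$. Write
$\Phi(a,b)$ for the value of $F_k$ on the union of blocks $a$ to $b$, which is
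zero if $a>b$. For $1\le f\le k$, let $s_f(b)$ be the largest $a$ such that
$\Phi(a,b)\ge f$, or 0 if there is none, and let $s_f(0)=0$.

Each $s_f$ is nondecreasing and at most $m/t$. We store one directory with a
group of size $s_f(b)-s_f(b-1)$ for each pair $(f,b)$, in lexicographic order.
It takes $O(mk/t)$ bits and gives any $s_f(b)$ as a difference of two prefix
sums. Since $\Phi(a,b)\ge f$ iff $s_f(b)\ge a$, a binary search on $f$ yields
$\Phi(a,b)$ in $O(\log k)$ time. We also store the structure of
Lemma~\ref{lem:jump}.

If $[i,j]$ contains no block, it has fewer than $2t$ cells, and we add them to
the empty range with Lemma~\ref{lem:extend}. Otherwise, let $a$ to $b$ be the
blocks it contains. We compute $f=\Phi(a,b)\ge1$ and $a'=s_f(b)\in[a,b]$, so
that $\Phi(a'+1,b)<\Phi(a',b)=f$. We then compute $\Phi(a'+1,b)$ and add the
cells of block $a'$ from right to left. The value increases at least once, and
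the last increase provides a witness for blocks $a'$ to $b$. This is also a
witness for blocks $a$ to $b$, which have the same value $f$. From this last
range we reach $[i,j]$ by adding fewer than $t$ cells on each side. In total we
perform two binary searches and at most $3t$ jumps.
\end{proof}

The choice $\beta=2$ and $t=\lceil k/\lg k\rceil$ gives $O(m\log k)$ bits and
$O(k)$ time. Together with Lemma~\ref{lem:lb}, this settles the encoding size
of exact modes under a bound on the frequencies.

\begin{corollary}
Let $2\le k\le n$. On arrays of length $n$ where no element occurs more than
$k$ times, exact range modes can be encoded in the optimal $\Theta(n\log k)$
bits, with query time $O(k)$.
\end{corollary}

\section{Handling Higher Frequencies}
\label{sec:approx}

We return to the array $A$, to which $F$ refers again. When the mode is very
frequent, we thin out the occurrences of all the elements until its frequency
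is $\Theta(1/\eps)$, and ask a capped query. The sampling rate is chosen from a
rough estimate of $F(i,j)$.

\begin{lemma} \label{lem:estimate}
With $O(n)$ bits we can find in constant time, for any range $[i,j]$, an
integer $h\ge0$ such that $2^h\le F(i,j)<2^{h+3}$.
\end{lemma}
\begin{proof}
We define {\em cuts} of levels $0$ to $\lfloor\lg n\rfloor+1$, where cut $c$
lies between cells $c$ and $c+1$. All of $0,\ldots,n$ are cuts of level 0. For
$\ell>0$, the first cut of level $\ell$ is 0. The one following $c$ is the
first cut $c'$ of level $\ell-1$ with $F(c+1,c')\ge2^\ell$, if it exists. The
cuts of level $\ell$ divide $A$ into {\em parts}: those between two consecutive
cuts, which have $F\ge2^\ell$, and a last, possibly empty, part. In particular,
there are at most $n/2^\ell+1$ cuts of level $\ell$, and 0 is the only cut of
the top level.

Every part of level $\ell$ has $F<2^{\ell+1}$. This is clear for $\ell=0$. For
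$\ell>0$, a part consists of a range with $F<2^\ell$ followed by one part of
level $\ell-1$, which has $F<2^\ell$ by induction.

Let $H[c]$ be the highest level at which $c$ is a cut. The values $H[0,n]$ add
up to $O(n)$, so we store them as the group sizes of a directory. We also store
a range maximum encoding of $H$. Three range maximum queries give the second
largest value $h$ in $H[i-1,j]$, counting repetitions. There are two cuts of
level $h$ in $[i-1,j]$, so $F(i,j)\ge2^h$. There is at most one of level $h+1$,
so $[i,j]$ is covered by two parts of that level, and
$F(i,j)<2\cdot2^{h+2}$.
\end{proof}

Let $\lambda=\lceil\lg(4/\eps)\rceil$ and $k=2^{\lambda+3}=\Theta(1/\eps)$. For
$0\le\ell\le\lfloor\lg n\rfloor$, let $B_\ell$ be the subsequence of $A$ that
retains, for each element, its occurrences number
$2^\ell,2\cdot2^\ell,3\cdot2^\ell,\ldots$, and let bitmap $V_\ell[1,n]$ mark
the retained positions. Then $B_0=A$ and $|B_\ell|\le n/2^\ell$. If an element
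occurs $c$ times in a range of $A$, the number of those occurrences that are
retained is $\lfloor c/2^\ell\rfloor$ or $\lceil c/2^\ell\rceil$.

We store the bitmaps $V_\ell$ with Lemma~\ref{lem:sparse}, the structure of
Lemma~\ref{lem:estimate}, and the encoding of Lemma~\ref{lem:capped} for each
$B_\ell$. As the lengths $|B_\ell|$ add up to at most $2n$, the total number of
bits is
\begin{equation} \label{eq:space}
O(\beta n\log k+nk/t).
\end{equation}

To answer a query $[i,j]$, we obtain $h$ and set $\ell=\max(0,h-\lambda)$. We
ask the $k$-capped query $[rank(V_\ell,i-1)+1,rank(V_\ell,j)]$ on $B_\ell$,
which returns a value $f$ and a witness $p'$. The answer is
$$p=select_1(V_\ell,p'),\qquad g=(f-1)2^\ell+1,$$
and the time is
\begin{equation} \label{eq:time}
O(t(1+\log_\beta k)+\log k).
\end{equation}

\begin{lemma}
Position $p$ belongs to $[i,j]$, element $A[p]$ occurs at least $g$ times in
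$A[i,j]$, and $g\ge F(i,j)/(1+\eps)$.
\end{lemma}
\begin{proof}
Write $F=F(i,j)$. We have $2^\ell\le F<2^{h+3}\le2^\ell k$. The mode retains at
least $\lfloor F/2^\ell\rfloor$ occurrences, a number between 1 and $k$. Hence
the range of $B_\ell$ is not empty, $p\in[i,j]$, and
$f\ge\lfloor F/2^\ell\rfloor$.

Element $A[p]$ has at least $f$ retained occurrences in $A[i,j]$, with
$2^\ell-1$ other occurrences between each two consecutive ones. These add up to
at least $g$. If $\ell=0$, then $g=f=F$. Otherwise $F\ge2^{\ell+\lambda}$, and
$$g~>~F-2^{\ell+1}~\ge~(1-2^{1-\lambda})F~\ge~(1-\eps/2)F~\ge~F/(1+\eps).$$
\end{proof}

With $\beta=2$ and $t=\lceil k/\lg k\rceil$, the space (\ref{eq:space}) is
$O(n\log(1/\eps))$ and the time (\ref{eq:time}) is $O(1/\eps)$. Only the
construction time of Theorem~\ref{thm:main} remains to be proved.

\section{Construction} \label{sec:constr}

We first sort $A$ in $O(n\log n)$ time, which maps its elements to $[1,n]$ and
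gives their lists of occurrences. Each $B_\ell$, each $V_\ell$, and each level
of cuts is then obtained in $O(n)$ time, by a scan with one counter per
element. For the cuts, the counters are cleared by rescanning each part when it
is closed. This amounts to $O(n\log n)$ time. The encoding of
Lemma~\ref{lem:capped} for an array $B[1,m]$ is built as follows.

\begin{enumerate}
\item For $2\le f\le k$, let $e_f(p)$ be the position of the $(f-1)$th
occurrence of $B[p]$ after $p$, or $\infty$ if there is none. The $f$-segments
are the ranges $[p,e_f(p)]$ where $e_f(p)$ is finite and smaller than $e_f(p')$
for all $p'>p$. One right-to-left scan per label finds them, so $G$ is built in
$O(mk)$ time.
\item We have $s_1(b)=b$. For $f\ge2$, $s_f(b)$ is the block containing the
left end of the last $f$-segment that ends at or before $bt$, or 0 if there is
none. All these values are computed in $O(mk)$ time.
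\item In Lemma~\ref{lem:cover}, the sets $Y$, $U$ and $Z$ only grow while a
tree is created, so we maintain them incrementally. The adjacency list of a
vertex is read when it becomes a root, when it enters $Y$, and when it enters
$U$. Each of these happens at most once over the whole process, because the
kernels are disjoint and the vertices of $U$ stop being free. The time, and
thus the total size of the trees, is $O(mk)$.
\item The strings $L$ and $R$, the ports and the records are obtained by radix
sorting the edges and vertices of the trees. The dictionaries take expected
time linear in the sizes of the trees.
\end{enumerate}

The expected time is $O(mk)$, which adds up to $O(nk)=O(n/\eps)$ over all the
arrays $B_\ell$. Theorem~\ref{thm:main} is now proved.

\section{A Faster Data Structure}
\label{sec:faster}

With $\beta=2$ the trees overlap little, but each jump takes $O(\log k)$ time.
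When the blocks are short, the space is dominated by the term $nk/t$, and we
can afford much more overlap.

Given the constant $\delta>0$, let $\beta=\max(2,k^{\delta/2})$. The trees then
have constant depth, and (\ref{eq:time}) becomes $O(t+\log k)$. Since
$\beta\log k=O(k^\delta)$, the space (\ref{eq:space}) is $O(nk^\delta+nk/t)$
bits. As $k=\Theta(1/\eps)$, this proves Theorem~\ref{thm:tradeoff}. The
construction time does not change.

For example, $\delta=1/2$ and $t=\lceil\lg(1/\eps)\rceil$ give the
$O(n/(\eps\log(1/\eps)))$ bits and $O(\log(1/\eps))$ time of
Table~\ref{tab:final}. With $t=\lceil1/\sqrt{\eps}\rceil$ we obtain
$O(n/\sqrt{\eps})$ bits and $O(1/\sqrt{\eps})$ time.

\section{Conclusions}

We have shown that $(1+\eps)$-approximate range modes can be encoded in
$\Theta(n\log(1/\eps))$ bits and no fewer, and that this space allows
$O(1/\eps)$ query time. These are the bounds known for $\tau$-majorities with
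$\tau=\eps$, even though a mode may fill an arbitrarily small fraction of its
range. Coalescing does not need the segments in a layer to be disjoint, only
that they do not nest, and a linear number of segments determines all the
others.

The best query time within optimal space remains open. A polynomial improvement
would carry over to exact modes. Suppose that $O(n)$ words allowed time
$O((1/\eps)^{1-\gamma})$, for a constant $0<\gamma<1$, and take
$1/\eps=n^{1/(2-\gamma)}$. The answer is exact when $F(i,j)\le1/\eps$.
Otherwise the mode is one of the at most $\eps n$ elements that occur more than
$1/\eps$ times in $A$, and each candidate can be counted by binary search. This
would find exact modes in linear space and
$O(n^{(1-\gamma)/(2-\gamma)}\log n)$ time, polynomially faster than the
structure of Chan et al.~\cite{CDLMW14}.

Two smaller questions are whether $jump$ can take constant time within
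$O(n\log k)$ bits, which would divide our query time by $\log(1/\eps)$, and
what the constant in front of $n\lg(1/\eps)$ is. We have not tried to optimize
it in either bound.

\end{document}
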